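\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\tQ}{\tilde{\mathcal Q}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lo}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TQ}{TQ}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ce}{cr}

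\begin{document}

\title{Homotopy units in algebras over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of Quillen homology, the unitary DG-operads in a wide class for which the inclusion of the positive arity part is a homotopy epimorphism. Among non-symmetric operads which are trivial in arities $0$ and $1$, only the unital associative operad has this property. A connective symmetric operad has it as soon as its $H_0$ is the commutative operad and its Betti numbers grow polynomially with the arity. In these cases the unit and all its coherences are generated by four cells, and four is the minimum. We deduce analogous uniqueness results for operads of simply connected spaces.
\end{abstract}

\maketitle

\section{Introduction}

An associative product has at most one unit. Muro \cite[Theorem 1.2]{Mur16} proved that this remains true up to all higher homotopies: the morphism $\mathtt{Ass}\to\mathtt{uAss}$ from the associative operad to the unital associative operad is a homotopy epimorphism. Lurie \cite[\S5.4.3 and Theorem 5.4.4.5]{Lur} proved the corresponding statement for algebras over the little cubes operads $E_d$. Horel, Krannich and Kupers \cite{HKK} deduced that $E_d^{\nun}\to E_d$ is a homotopy epimorphism of operads of spaces, and extended this to localizations of $E_d$ and to tangential structures. These theorems concern specific operads. Here we ask for which operads they hold.

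Let $\Bbbk\neq0$ be a commutative ring. We call a DG-operad $\cP$, symmetric or not, \emph{unitary} if its components are cofibrant complexes and $\cP(0)=\Bbbk\cdot u$, with $u$ in degree $0$. We write
$$\phi\colon\cP^{\nun}\longrightarrow\cP$$
for the inclusion of the suboperad of operations of positive arity. The formula $\sigma(u,\dots,u)=\varepsilon(\sigma)u$ defines a morphism $\varepsilon\colon\cP\to\cE$ to the endomorphism operad of $\Bbbk$. This is $\cE=\mathtt{uAss}$ in the non-symmetric setting, and the unital commutative operad $\cE=\mathtt{uCom}$ in the symmetric one. Through $\varepsilon$, any non-unital commutative algebra $N$ is a $\cP^{\nun}$-algebra. Hence it has a Quillen homology $\TQ(N)$, the complex of derived indecomposables of $N$ as a $\cP^{\nun}$-algebra. An operad is \emph{connective} if it vanishes in negative degrees. Our main theorem is the following criterion.

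\begin{thm}\label{main}
Let $\cP$ be a unitary operad satisfying one of these hypotheses:
\begin{itemize}
\item[(a)] $\cP$ is connective and $H_0\cP(1)=\Bbbk$.
\item[(b)] $\cP$ is non-symmetric and $H_*\cP(1)=\Bbbk$.
\item[(c)] $\cP$ is symmetric, $H_*\cP(1)=\Bbbk$, and $\Bbbk$ is a field of characteristic zero.
\end{itemize}
Then the following conditions are equivalent:
\begin{enumerate}
\item $\phi\colon\cP^{\nun}\to\cP$ is a homotopy epimorphism.
\item For any finitely generated free module $V$, regarded as an algebra with zero product, the projection $V\times\Bbbk\to V$ induces a quasi-isomorphism $\TQ(V\times\Bbbk)\to\TQ(V)$.
\end{enumerate}
\end{thm}

In (2), the factor $\Bbbk$ carries its usual product. Condition (1) says that $\Map(\cP,\cO)$ is, up to homotopy, a union of components of $\Map(\cP^{\nun},\cO)$ for all operads $\cO$. Condition (2) is linear, and it involves neither $\cO$ nor the coherences of the unit. It can be solved completely in the non-symmetric setting of \cite{Mur16}, where Muro's theorem turns out to characterize $\mathtt{uAss}$.

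\begin{thm}\label{ns}
Let $\cP$ be a non-symmetric unitary operad with $H_*\cP(1)=\Bbbk$. Then $\phi$ is a homotopy epimorphism if and only if $\varepsilon\colon\cP\to\mathtt{uAss}$ is a quasi-isomorphism.
\end{thm}

Symmetric examples are abundant.

\begin{thm}\label{growth}
Let $\Bbbk$ be Noetherian and let $\cP$ be a connective symmetric unitary operad with $H_0\cP=\mathtt{uCom}$. Suppose that for each $i$ there is a polynomial $p_i$ such that $H_i\cP(n)$ is generated over $\Bbbk$ by at most $p_i(n)$ elements, for all $n$. Then $\phi$ is a homotopy epimorphism.
\end{thm}

This applies to the Gerstenhaber and Batalin--Vilkovisky operads, even over $\mathbb Z$, and it yields the result for Poisson operads too, see Example \ref{examples}. No morphism from an $A$-infinity operad to $\cP$ is required.

We can also say when a unit exists, and how much data it takes to specify one. Let $\tQ\to\cP^{\nun}$ be a cell resolution without cells of arity $0$, connective if $\cP$ is.

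\begin{thm}\label{cells}
Let $\cP$ be a connective unitary operad such that $\phi$ is a homotopy epimorphism.
\begin{enumerate}
\item A morphism $f\colon\cP^{\nun}\to\cO$ in the homotopy category extends to $\cP$ if and only if $H_0(f)$ extends to $H_0\cP$.
\item Suppose that $H_0\cP$ is the unital associative or the unital commutative operad, and let $\mu\in\tQ(2)_0$ represent the product. Then $\cP$ is quasi-isomorphic under $\tQ$ to the operad obtained from $\tQ$ by attaching four cells: $v$ and $a$ in arity $0$, and $g$ and $c$ in arity $1$, where $v$ and $g$ are cycles of degree $0$ and
$$d(a)=\mu(v,v)-v,\qquad d(c)=g\circ_1\mu(\mu(v,\id),v)-\id.$$
Fewer than four cells never suffice.
\end{enumerate}
\end{thm}

For $\cP=\mathtt{uAss}$, these four cells can therefore replace the infinitely many cells that unital associahedra \cite{MT} add to the $A$-infinity DG-operad. Finally, we transfer our results to spaces.

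\begin{thm}\label{spaces}
Let $\cP$ be an operad of simplicial sets such that $\cP(0)$ is a point.
\begin{enumerate}
\item Suppose that $\cP$ is symmetric and all $\cP(n)$ are simply connected. Then $\cP^{\nun}\to\cP$ is a homotopy epimorphism if and only if $C_*(\cP;\mathbb Z)$ satisfies condition $(2)$ of Theorem \ref{main}. This is the case if, for each $i$, the minimal number of generators of $H_i(\cP(n);\mathbb Z)$ is bounded by a polynomial in $n$.
\item Suppose that $\cP$ is non-symmetric and $\cP(1)$ is contractible. If $\cP^{\nun}\to\cP$ is a homotopy epimorphism then each $\cP(n)$ has the integral homology of a point.
\end{enumerate}
\end{thm}

Some cases remain open. I do not know whether (2) implies (1) in Theorem \ref{main} for non-connective symmetric operads in positive characteristic. Theorem \ref{spaces} (1) does not cover operads with non-trivial fundamental groups, such as $E_2$.

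Several ingredients come from earlier work. Lemma \ref{trees} is a form of the description of the cotangent complex of an operad due to Hoang and Harpaz--Hoang \cite{Hoa,HH}, see also \cite{Mil}. Lemma \ref{poly} uses Pirashvili's vanishing argument for polynomial functors. The cells $v$ and $a$ are suggested by the description of units as cancellable idempotents, by Saavedra and Kock \cite{Koc} in monoidal categories and by Kraus \cite{Kra} in type theory. The passage to spaces through fundamental groupoids and homology is Muro's. Condition (2) of Theorem \ref{main} is a Koszul dual relative of the homotopy fixed point condition for operadic twisting of Dolgushev and Willwacher \cite{DW}; twisting and units are related in \cite[\S4.5]{DSV}. We do not use that theory.

Section \ref{hee} introduces a linear approximation to the notion of homotopy epimorphism, and Section \ref{quillen} identifies it with condition (2). Sections \ref{conn}, \ref{nonsym} and \ref{zero} treat cases (a), (b) and (c) of the main theorem, and contain the proofs of Theorems \ref{cells} and \ref{ns}. Theorems \ref{growth} and \ref{spaces} are proved in the last two sections.

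\section{Homotopy epimorphisms}\label{hee}

Until Section \ref{transference}, operads are DG-operads over $\Bbbk$, with differentials of degree $-1$. They are either all symmetric or all non-symmetric. In the latter case $\Sigma_n$ stands for the trivial group. An operad is \emph{levelwise cofibrant} if its components are cofibrant complexes of $\Bbbk$-modules.

A \emph{cell} of arity $n$ is a freely adjoined generator, with free $\Sigma_n$-action, whose differential is a prescribed cycle. A \emph{relative cell complex} is a transfinite composition of cell attachments, and a \emph{cell operad} is a relative cell complex under the initial operad. A cell operad is levelwise cofibrant. It has a $\Bbbk$-basis of planar trees with vertices labelled by cells, and with numbered leaves in the symmetric case.

Cell attachments generate the cofibrations of a model structure on non-symmetric operads \cite{Mur11}, and on symmetric operads in characteristic zero \cite{Hin}. Weak equivalences are quasi-isomorphisms and fibrations are surjections. In general we have a semi-model structure \cite{Spi}, \cite[\S12.2]{Fre}. In all cases, a morphism can be replaced with a relative cell complex between cell operads, and push-outs of these are homotopy push-outs. We write $\Map$ for derived mapping spaces.

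\begin{defn}
A morphism $\cA\to\cB$ is a \emph{homotopy epimorphism} if the homotopy fibers of $\Map(\cB,\cO)\to\Map(\cA,\cO)$ are empty or contractible for all $\cO$.
\end{defn}

Equivalently, the inclusion $i_1\colon\cB\to\cB\cup_{\cA}\cB$ of the first factor in the homotopy push-out is a weak equivalence \cite[\S2]{Mur16}.

An \emph{$\cA$-module} is an infinitesimal bimodule, as in \cite[\S5]{Mur16}. Let $U_\cA(m,-)$ be the free $\cA$-module on a cycle $x$ of arity $m$ and degree $0$. It is spanned by the expressions
\begin{equation}\label{expr}
\alpha\circ_i x(\beta_1,\dots,\beta_m),\qquad\alpha,\beta_j\in\cA.
\end{equation}
More precisely, $U_\cA(m,n)$ is a direct sum of tensor products of $m+1$ components of $\cA$, with one summand for each way of distributing $n$ inputs among $\alpha,\beta_1,\dots,\beta_m$. In the non-symmetric case the order of the inputs must be respected. These complexes form a DG-category $U_\cA$, and $\cA$-modules are left $U_\cA$-modules. A quasi-isomorphism of levelwise cofibrant operads induces a quasi-equivalence of these categories. We abbreviate $\otimes_{U_\cA}$ to $\otimes_\cA$. Given $f\colon\cA\to\cB$, we put $f_!=U_\cB\Lo_\cA-$.

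Let $\delta\colon\cA\to\Omega_\cA$ be the universal derivation into an $\cA$-module. If $\cA$ is a cell operad, $\Omega_\cA$ is semi-free on the elements $\delta z$, where $z$ runs over the cells. If moreover $\cA\to\cB$ is a relative cell complex, there is an exact sequence
$$0\to U_\cB\otimes_\cA\Omega_\cA\to\Omega_\cB\to\Omega_{\cB/\cA}\to0,$$
where $\Omega_{\cB/\cA}$ is semi-free on the relative cells.

Let $T_\cA$ be the module of operations with a marked input, $T_\cA(n)=\cA(n)^{\oplus n}$. Compositions preserve the mark, except that composing with $\beta$ at the marked input produces the sum of all markings of an input of $\beta$.

\begin{lem}\label{trees}
For any cell operad $\cA$ there is a natural exact sequence
$$0\to\Omega_\cA\to U_\cA(1,-)\to T_\cA\to0,$$
where $\delta\sigma\mapsto x\circ_1\sigma-\sum_i\sigma\circ_ix$ and $x$ is sent to the identity, with its input marked.
\end{lem}

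\begin{proof}
The first formula is a derivation, so both maps are well defined. The three modules have bases of trees with a marked vertex, edge and leaf, respectively. Hence the underlying graded sequence is the direct sum, over all basic trees, of sequences
$$0\to\Bbbk^{\text{vertices}}\to\Bbbk^{\text{edges}}\to\Bbbk^{\text{leaves}}\to0.$$
A vertex is sent to its outgoing edge minus its incoming edges, and an edge to the sum of the leaves above it. The composite is zero. Each edge is either a leaf or the outgoing edge of exactly one vertex, so the leaves and the images of the vertices form a basis of the middle term. This proves exactness.
\end{proof}

Consequently, for a relative cell complex $f\colon\cA\to\cB$ between cell operads,
\begin{equation}\label{cot}
\cone(f_!T_\cA\to T_\cB)\simeq\Sigma\Omega_{\cB/\cA}.
\end{equation}

\begin{defn}
A morphism $f\colon\cA\to\cB$ of levelwise cofibrant operads is \emph{formally \'etale} if $f_!T_\cA\to T_\cB$ is a quasi-isomorphism.
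\end{defn}

This notion is invariant under quasi-isomorphisms. If $f$ is formally \'etale, a composite $gf$ is formally \'etale if and only if $g$ is.

\begin{prop}\label{epietale}
Homotopy epimorphisms between levelwise cofibrant operads are formally \'etale.
\end{prop}

\begin{proof}
We may assume that $\cA\to\cB$ is a relative cell complex between cell operads. Put $\cX=\cB\cup_\cA\cB$. Since $i_1$ is a quasi-isomorphism, the semi-free module $\Omega_{\cX/\cB}$ is acyclic by \eqref{cot}. So is its extension of scalars along the codiagonal $\cX\to\cB$, which is $\Omega_{\cB/\cA}$.
\end{proof}

\section{Quillen homology}\label{quillen}

Fix a unitary operad $\cP$ and put $\cQ=\cP^{\nun}$. Let $\tQ\to\cQ$ be a cell resolution without cells of arity $0$. Subtracting multiples of the identity, we may assume that $\varepsilon$ vanishes on the cells of arity $1$. The \emph{indecomposables} of a $\tQ$-algebra are its quotient by the images of all cells. The \emph{Quillen homology} $\TQ(N)$ is the complex of indecomposables of a cell resolution of the $\tQ$-algebra $N$.

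Let $N^\bullet$ be the right $U_{\tQ}$-module $m\mapsto N^{\otimes m}$ on which \eqref{expr} acts as $\varepsilon(\alpha)\beta_1\otimes\cdots\otimes\beta_m$ if $\alpha$ has arity $1$, and as zero otherwise.

\begin{lem}\label{TQ}
If $N$ is cofibrant as a complex then $\TQ(N)\simeq N^\bullet\Lo_{\tQ}T_{\tQ}$.
\end{lem}

\begin{proof}
Lemma \ref{trees} gives a semi-free resolution of $T_{\tQ}$. Hence the right-hand side is the cone of the evaluation map
\begin{equation}\label{small}
N^\bullet\otimes_{\tQ}\Omega_{\tQ}=\bigoplus_{\text{cells }z}z\otimes N^{\otimes\operatorname{arity}(z)}\longrightarrow N.
\end{equation}
This cone is invariant under quasi-isomorphisms of algebras which are cofibrant as complexes. If $N$ is a cell algebra, cutting trees at the root vertex shows that \eqref{small} is injective, and its cokernel is the complex of indecomposables.
\end{proof}

The same proof works for algebras in symmetric sequences of complexes.

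We use the equation $\cP(0)=\Bbbk\cdot u$ through the following decomposition. Sorting the expressions \eqref{expr} by the set $S$ of those $j$ such that $\beta_j$ has positive arity, we obtain an isomorphism of $\cQ$-modules
\begin{equation}\label{free}
U_\cP(m,-)\cong\bigoplus_{S\subset\{1,\dots,m\}}U_\cQ(|S|,-).
\end{equation}
Thus $R\Lo_\cQ U_\cP=R\otimes_\cQ U_\cP$ for any right $U_\cQ$-module $R$, and its value at $m$ is $\bigoplus_SR(|S|)$.

From now on, commutative algebras are $\Bbbk$-free and concentrated in degree $0$. If $N$ is a non-unital one, $N^+=\Bbbk\oplus N$ is the associated augmented algebra. An augmented commutative algebra $A$ defines a right $U_\cE$-module $L(A)$, the Loday functor $m\mapsto A^{\otimes m}$. The expression \eqref{expr} acts by multiplying the factors which feed each $\beta_j$ and applying the augmentation to those which feed $\alpha$. We also regard $L(A)$ as a right module over $U_\cP$ and $U_\cQ$, via $\varepsilon$. We augment $A\times\Bbbk$ through its first factor, so that $N^+\times\Bbbk=(N\times\Bbbk)^+$.

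\begin{lem}\label{ind}
There are natural isomorphisms
$$N^\bullet\otimes_\cQ U_\cP\cong L(N^+),\qquad L(A)\otimes_\cQ U_\cP\cong L(A\times\Bbbk).$$
Under the second one, the counit $L(A)\otimes_\cQ U_\cP\to L(A)$ is induced by the projection $A\times\Bbbk\to A$.
\end{lem}

\begin{proof}
The maps are adjoint to those induced by the inclusions $N\subset N^+$ and $A=A\times0\subset A\times\Bbbk$. Both inclusions have $\Bbbk\cdot1$ as a complement, so the maps are bijective by \eqref{free}. The last claim holds because the projection restricts to the identity on $A$.
\end{proof}

Consider the $\cE$-module
$$C=\varepsilon_!T_\cP.$$
Since $T_\cP(0)=0$, the restriction of $T_\cP$ to $\cQ$ is $T_\cQ$. The two previous lemmas give
\begin{equation}\label{TQC}
\TQ(N)\simeq L(N^+)\Lo_\cP T_\cP\simeq L(N^+)\Lo_\cE C.
\end{equation}
For $V$ as in Theorem \ref{main}, let $K(V)$ be the kernel of the surjection $L(V^+\times\Bbbk)\to L(V^+)$.

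\begin{prop}\label{crit}
Suppose that $\cP$ satisfies \textup{(a)}, \textup{(b)} or \textup{(c)}. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is formally \'etale.
\item[(ii)] Condition $(2)$ of Theorem \ref{main} holds.
\item[(iii)] $K(V)\Lo_\cE C$ is acyclic for all $V$.
\end{itemize}
\end{prop}

\begin{proof}
The equivalence of (ii) and (iii) follows from \eqref{TQC}. Let $X$ be the cone of $\phi_!T_\cQ\to T_\cP$. By Lemma \ref{ind},
$$L(V^+)\Lo_\cP\phi_!T_\cQ\simeq L(V^+)\Lo_\cQ T_\cP\simeq L(V^+\times\Bbbk)\Lo_\cP T_\cP,$$
and the map from this complex to $L(V^+)\Lo_\cP T_\cP$ is induced by the projection. Therefore the cone of $\TQ(V\times\Bbbk)\to\TQ(V)$ is
$$L(V^+)\Lo_\cP X\simeq V^\bullet\Lo_\cQ X.$$
In particular (i) implies (ii).

Assume (ii), and suppose that $n$ is minimal such that $X(n)$ is not acyclic. We have $U_\cQ(m,m')=0$ for $m>m'$, so the part of $X$ of arity $\geq n$ is a $\cQ$-submodule, quasi-isomorphic to $X$. Since $V$ has zero product, $V^{\otimes n}$, concentrated in arity $n$, is a direct summand of $V^\bullet$. The two-sided bar construction of this summand and that submodule only involves the object $n$. Hence
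$$V^{\otimes n}\Lo_{U_\cQ(n,n)}X(n)\simeq0.$$
Here $U_\cQ(n,n)=R\rtimes\Sigma_n$, where $R=\cP(1)\otimes(\cP(1)^{\mathrm{op}})^{\otimes n}$. For $V=\Bbbk^n$, the module $V^{\otimes n}$ has a direct summand $\Bbbk[\Sigma_n]$, so $\Bbbk\Lo_RX(n)\simeq0$. In cases (b) and (c), $R\to\Bbbk$ is a quasi-isomorphism, so $X(n)\simeq0$. In case (a), $R$ is connective, $H_0R=\Bbbk$, and $X(n)$ has no homology in negative degrees, so its lowest non-zero homology group survives in $\Bbbk\Lo_RX(n)$. Either way we reach a contradiction.
\end{proof}

Propositions \ref{epietale} and \ref{crit} prove $(1)\Rightarrow(2)$ in Theorem \ref{main}. It remains to show, in each of the three cases, that $\phi$ is a homotopy epimorphism if it is formally \'etale.

\section{Main theorem for connective operads}\label{conn}

Case (a) of Theorem \ref{main} and Theorem \ref{cells} (1) are consequences of the next result, which needs no hypothesis in arities $0$ and $1$.

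\begin{thm}\label{connthm}
Let $\cP$ be a connective levelwise cofibrant operad such that $\phi\colon\cP^{\nun}\to\cP$ is formally \'etale. Then $\phi$ is a homotopy epimorphism, and a morphism $f\colon\cP^{\nun}\to\cO$ in the homotopy category extends to $\cP$ if and only if $H_0(f)$ extends to $H_0\cP$.
\end{thm}

We first prove a Hurewicz lemma.

\begin{lem}\label{hurewicz}
A formally \'etale morphism $f\colon\cA\to\cB$ of connective levelwise cofibrant operads which induces an isomorphism on $H_0$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cone of $f$ has no homology in degrees $<1$. Suppose that it has no homology in degrees $<n$, for some $n\geq1$. Attaching cells degree by degree, we may assume that $\cA$ is a connective cell operad and that $\cB$ is obtained from $\cA$ by attaching new cells of degrees $\geq n$. Since $H_0(f)$ is injective, we may also assume that the new cells of degree $1$ are cycles.

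Consider the chain map $\delta\colon\cB/\cA\to\Omega_{\cB/\cA}$. Both sides vanish in degrees $<n$, and $\delta$ is a bijection between the basic trees with exactly one new cell. In degrees $\leq n+1$ there are no other trees, except for $n=1$. In that case there are also trees of degree $2$ with two new cells of degree $1$, all other vertices having degree $0$. These trees are cycles on both sides, so they do not contribute to the boundaries in degree $1$. Hence $H_n(\cB/\cA)\cong H_n(\Omega_{\cB/\cA})=0$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connthm}]
Replace $\phi$ with a relative cell complex $\tQ\to\tP$ between connective cell operads.

We claim that $H_0(\phi)$ is an epimorphism of operads of $\Bbbk$-modules. Let $y,y'\colon H_0\cP\to\cA$ agree in positive arities, and put $D=y-y'$. In a composition $\sigma\circ_i\tau$ the arity of $\sigma$ is positive. Hence $D(\sigma)=0$ and $D(\sigma\circ_i\tau)=y(\sigma)\circ_iD(\tau)$. Thus $D$ is a derivation into $\cA$, regarded as a module via $y$, and it vanishes on $H_0\tQ$. It corresponds to a map from $H_0\Omega_{\tP/\tQ}=0$, so $D=0$.

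Now let $f\colon\tQ\to\cO$ be such that $H_0(f)$ extends. We may replace $\cO$ with its connective cover, and then assume that $f$ is a relative cell complex with connective target. Put $\cO'=\cO\cup_{\tQ}\tP$. The functor $H_0$ preserves push-outs of connective operads, and $H_0(f)$ factors through the epimorphism $H_0(\phi)$. Therefore $H_0\cO\cong H_0\cO'$. Moreover, $\Omega_{\cO'/\cO}=U_{\cO'}\otimes_{\tP}\Omega_{\tP/\tQ}$ is acyclic. By Lemma \ref{hurewicz}, $\cO\to\cO'$ is a quasi-isomorphism, so $f$ extends in the homotopy category. The converse is obvious. For $\cO=\tP$ we have shown that $i_1$ is a quasi-isomorphism, so $\phi$ is a homotopy epimorphism.
\end{proof}

\begin{rem}
For $\cP=\mathtt{uAss}$, the condition on $H_0(f)$ says that $f$ is quasi-unital. So quasi-unital morphisms extend for every target $\cO$, contrary to the expectation in \cite[Remark 5.11]{Mur16}. For operads of spaces, the analogous fact is implicit in \cite{HKK}.
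\end{rem}

\begin{proof}[Proof of Theorem \ref{cells} (2)]
Let $\cR$ be the operad with the four extra cells, and put $t=\mu(\mu(v,\id),v)$. In $H_0\cR$ the product is associative and $v^2=v$, so $t(w)=vwv$ is an idempotent operation. Since $gt=\id$, we get $t=gtt=gt=\id$, and $g=\id$. Then $vw=vvwv=vwv=w$, and similarly $wv=w$. Hence $H_0\cR\cong H_0\cP$. This isomorphism is induced by a morphism $\cR\to\cP$ under $\tQ$ with $v\mapsto u$, $a\mapsto0$ and $g\mapsto\id$. We send $c$ to any chain with the required boundary.

In $\Omega_{\cR/\tQ}$ we have
$$d(\delta a)=\bigl(\mu(\id,v)+\mu(v,\id)-\id\bigr)\circ_1\delta v,\qquad d(\delta c)\equiv\delta g\circ_1t\pmod{\delta v}.$$
Both unary coefficients are homologous to $\id$. So the submodule generated by $\delta v$ and $\delta a$, and the quotient by it, are cones of endomorphisms homotopic to the identity. Thus $\tQ\to\cR$ is formally \'etale. So is $\phi$, by Proposition \ref{epietale}, and hence also $\cR\to\cP$. The latter is a quasi-isomorphism by Lemma \ref{hurewicz}.

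Now let $\tP\to\cP$ be any quasi-isomorphism under $\tQ$ such that $\tP$ has finitely many relative cells $z$. For $V=\Bbbk^r$, the complex $L(V^+)\otimes_{\tP}\Omega_{\tP/\tQ}$ is acyclic and free of finite total rank. Its Euler characteristic is
$$\sum_z(-1)^{|z|}(r+1)^{\operatorname{arity}(z)}=0.$$
This holds for all $r\geq0$, so the number of cells of each arity is even. There must be a cell of arity $0$, since $\cP(0)\not\simeq0$. If there were no others, killing all cells would define a retraction $\tP\to\tQ$, and the relation $\mu\circ_1u=\id$ in $H_0\tP$ would give $\id=0$ in $H_0\tQ(1)=\Bbbk$. Hence there are at least four cells.
\end{proof}

\section{Main theorem for non-symmetric operads}\label{nonsym}

In this section operads are non-symmetric. Theorem \ref{ns} and case (b) of Theorem \ref{main} follow from Proposition \ref{epietale} and the next statement, whose first part is \cite[Theorem 5.1]{Mur16}.

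\begin{thm}\label{nsthm}
The morphism $\mathtt{Ass}\to\mathtt{uAss}$ is a homotopy epimorphism. Conversely, if $\cP$ is unitary, $H_*\cP(1)=\Bbbk$, and $\phi$ is formally \'etale, then $\varepsilon\colon\cP\to\mathtt{uAss}$ is a quasi-isomorphism.
\end{thm}

The category $U_\cE$ is now the linearization of the simplex category. Right modules are simplicial modules, and $L(A)$ is the bar construction $B_\bullet(\Bbbk,A,\Bbbk)$. For $j\geq1$, let $D_j$ be the simplicial module whose normalized complex is the identity of $\Bbbk$, placed in degrees $j$ and $j-1$. Let $D_0$ be constant equal to $\Bbbk$. The chain complex of the $n$-simplex splits in such a way that $\Bbbk[\Delta^n]\cong\bigoplus_jD_j^{\oplus\binom nj}$. Hence the $D_j$ are projective. For any $\cE$-module $M$ we put $M^{[j]}=D_j\otimes_\cE M$, so
\begin{equation}\label{DK}
M(n)\cong\bigoplus_{j=0}^n(M^{[j]})^{\oplus\binom nj}.
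\end{equation}

\begin{lem}\label{discs}
The module $K(V)$ is a direct sum of copies of the $D_j$, $j\geq2$. All of them occur if $V\neq0$.
\end{lem}

\begin{proof}
Put $e=(0,1)\in V\times\Bbbk$ and choose a basis of $V$. The normalized complex of $K(V)$ has as a basis the words in these letters which contain $e$. The differential is the alternating sum of the products of adjacent letters, and the only non-zero product is $e\cdot e=e$. The non-empty words in $e$ alone span a complex $G$ in which the word of length $r$ is a cycle if $r$ is odd, and is sent to minus the word of length $r-1$ if $r$ is even. So $G$ corresponds to $D_2\oplus D_4\oplus\cdots$.

Fixing the sequence of letters from $V$, and which gaps before, between and after them are non-empty, we obtain a direct summand. It is a non-negative shift of a positive tensor power of $G$, and hence it has the stated form. The words with $n$ given letters from $V$ followed only by $e$'s contribute a copy of $D_{n+2}$.
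\end{proof}

\begin{proof}[Proof of Theorem \ref{nsthm}]
By Lemma \ref{discs} and Proposition \ref{crit}, $\phi$ is formally \'etale if and only if $C^{[j]}$ is acyclic for all $j\geq2$.

For $\cP=\cE$ we have $C=T_\cE$ and $T_\cE(n)=\Bbbk^n$. Comparing ranks in \eqref{DK} gives $T_\cE^{[0]}=0$, $T_\cE^{[1]}=\Bbbk$, and $T_\cE^{[j]}=0$ for $j\geq2$. The first part now follows from Theorem \ref{connthm}.

For the converse, let $Y$ be the cone of $C\to T_\cE$. We know that $Y^{[j]}$ is acyclic for $j\geq2$. For any $\cP$-module $M$, the restriction of $\varepsilon_!M$ to $\cE^{\nun}$ is $\varepsilon^{\nun}_!M$. Indeed, \eqref{free} shows this for free modules, and it shows that restriction preserves semi-free modules. In particular,
\begin{equation}\label{res}
C\simeq\varepsilon^{\nun}_!T_\cQ\quad\text{as $\cE^{\nun}$-modules.}
\end{equation}
This formula is equally valid for symmetric operads.

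Suppose that $n$ is minimal such that $\cP(n)\to\Bbbk$ is not a quasi-isomorphism. Then $n\geq2$. Factor $\tQ\to\cE^{\nun}$ as a relative cell complex $\tQ\to\cB$, with cells of arity $\geq n$, followed by a quasi-isomorphism. There are no operations of arity $0$, so a tree with two new cells has arity $\geq2n-1>n$. Hence $\Omega_{\cB/\tQ}$ vanishes in arities $<n$, and in arity $n$ it is $\cB(n)/\tQ(n)$, which is not acyclic. By \eqref{cot} and \eqref{res}, $Y(j)$ is acyclic for $j<n$ but not for $j=n$. In particular $Y^{[0]}$ and $Y^{[1]}$ are acyclic. Then all $Y^{[j]}$ are acyclic, and so is $Y(n)$ by \eqref{DK}, a contradiction.
\end{proof}

\section{Main theorem in characteristic zero}\label{zero}

Here $\Bbbk$ is a field of characteristic zero and operads are symmetric. We complete the proof of Theorem \ref{main}. The Hurewicz lemma is not available for unbounded operads, and we use descent instead.

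\begin{thm}\label{zerothm}
If $\cP$ is unitary, $H_*\cP(1)=\Bbbk$, and $\phi$ is formally \'etale, then $\phi$ is a homotopy epimorphism.
\end{thm}

We keep these hypotheses throughout the section.

\begin{lem}\label{product}
There is a class $\mu\in H_0\cP(2)$ with $\mu\circ_1u=\id=\mu\circ_2u$.
\end{lem}

\begin{proof}
Since $\varepsilon\colon H_*\cP(1)\cong\Bbbk$, it suffices to find a class with $\varepsilon(\mu)=1$. Take a minimal model $\tQ$ of $\cQ$ \cite[\S II.3.10]{MSS}. It is freely generated by $\Sigma_r$-modules $Z(r)$, $r\geq2$, with decomposable differential. These modules are projective, and Lemmas \ref{trees} and \ref{TQ} hold for $\tQ$ with the same proofs. If $\varepsilon$ vanished on $Z$, the map \eqref{small} would be zero for $N=\Bbbk$. This is impossible, since $\TQ(\Bbbk)\simeq\TQ(0)=0$ by Proposition \ref{crit}. Choose $z\in Z(m)$ with $\varepsilon(z)=1$ and $m$ minimal.

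By \eqref{res}, as an $\cE^{\nun}$-module $C$ is the cone of the map
$$U_{\cE^{\nun}}\otimes_{\tQ}\Omega_{\tQ}\longrightarrow U_{\cE^{\nun}}(1,-)$$
which sends $\delta z'$, for $z'\in Z(r)$, to $\varepsilon(z')\lambda_r$, where
$$\lambda_r=x(w_1\cdots w_r)-\sum_{i=1}^rw_1\cdots x(w_i)\cdots w_r.$$
This map vanishes in arities $<m$, so $\lambda_r\neq0$ in $H_0C(r)$ for $2\leq r<m$. The element $\delta z$ is a cycle in the source, since each tree in $d(z)$ has at least two vertices and $\varepsilon$ vanishes on all of them. Hence $\lambda_m=0$ in $H_0C(m)$. But $H_0C$ is an $\cE$-module and $H_0C(0)=0$. Substituting the unit for $w_m$, we get $\lambda_{m-1}=0$ in $H_0C(m-1)$. Therefore $m=2$. Then $z$ is a cycle, and we take its class.
\end{proof}

\begin{lem}\label{pi}
For any operad $\cO$, the map $\Map(\cP,\cO)\to\Map(\cQ,\cO)$ induces bijections on $\pi_i$, $i\geq1$, at all base points.
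\end{lem}

\begin{proof}
Let $A_{PL}$ denote polynomial differential forms. For a cell operad $\cB$, the space $\Map(\cB,\cO)$ is the simplicial set of morphisms $\cB\to\cO\otimes A_{PL}(\Delta^\bullet)$. Its $\pi_i$ at $y$ is the set of homotopy classes of lifts of $y$ to $\cO\otimes A_{PL}(S^i)$. As an augmented algebra, $A_{PL}(S^i)$ is quasi-isomorphic to $\Bbbk\oplus\Sigma^{-i}\Bbbk$, with zero product on the augmentation ideal. Hence these lifts are derivations, and $\pi_i\cong H_i\Hom_{U_\cB}(\Omega_\cB,\cO)$, naturally in $\cB$. Apply this to a relative cell complex $\tQ\to\tP$ replacing $\phi$, for which $\Omega_{\tP/\tQ}$ is semi-free and acyclic.
\end{proof}

We now introduce the objects needed for descent. Any operad $\cO$ is the endomorphism operad of an object $W$ in a symmetric monoidal DG-category, for instance of $\cO$ itself in right modules for the composition product. Let $B$ be a finite-dimensional unital commutative algebra, possibly zero. Define $\cO[B](m)$ as the complex of pairs $(\kappa,F)$, where $\kappa\in\Bbbk$ and $F\colon(W\oplus B)^{\otimes m}\to W$. Explicitly,
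\begin{equation}\label{OB}
\cO[B](m)=\Bbbk\oplus\bigoplus_{S\subset\{1,\dots,m\}}\Hom\bigl(B^{\otimes(m-|S|)},\cO(|S|)\bigr).
\end{equation}
Such a pair defines an operation on $W\oplus B$,
$$(w_j,b_j)_{j}\longmapsto\bigl(F((w_j,b_j)_j),\ \kappa\, b_1\cdots b_m\bigr).$$
Composing these operations and multiplying the scalars $\kappa$ makes $\cO[B]$ an operad. It is covariant in $\cO$ and contravariant in $B$, and the functor $\cO\mapsto\cO[B]$ preserves quasi-isomorphisms. We have $\cO[0]=\cE\times\cO$. Let $\iota\colon\cO[0]\to\cO[\Bbbk]$ be induced by $\Bbbk\to0$.

\begin{lem}\label{same}
If two morphisms $y,y'\colon\cP\to\cO$ in the homotopy category satisfy $y\phi=y'\phi$, then $\iota\circ(\varepsilon,y)=\iota\circ(\varepsilon,y')$.
\end{lem}

\begin{proof}
For a cycle $s\in\cO(0)_0$, conjugation by $(w,b)\mapsto(w+bs,b)$ is an automorphism $\tau_s$ of $\cO[\Bbbk]$, natural in the pair $(\cO,s)$. In the homotopy category, $\tau_s$ only depends on the homology class of $s$. To compare $s$ and $s+d(h)$, apply naturality to the cycle $s+d(th)$ of $\cO\otimes\Bbbk[t,dt]$ and to the evaluations at $t=0,1$.

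The composite $\tau_{-u}\circ\iota\circ(\varepsilon,1_\cP)\colon\cP\to\cP[\Bbbk]$ sends $\sigma$ to $(\varepsilon(\sigma),F)$, where
$$F((w_j,b_j)_j)=\sigma(w_1+b_1u,\dots,w_m+b_mu)-\varepsilon(\sigma)b_1\cdots b_mu.$$
The component of $F$ indexed by $S=\varnothing$ in \eqref{OB} vanishes. So this composite is $\phi[\Bbbk]\circ\eta$ for a morphism $\eta\colon\cP\to\cQ[\Bbbk]$. By naturality,
$$\iota\circ(\varepsilon,y)=y[\Bbbk]\circ\tau_u\circ\phi[\Bbbk]\circ\eta=\tau_{y(u)}\circ(y\phi)[\Bbbk]\circ\eta,$$
and similarly for $y'$. Finally, $y(u)=y'(u)$ in $H_0\cO(0)$, since both are units for the product $y(\mu)=y'(\mu)$ given by Lemma \ref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zerothm}]
For an operad $\cA$ under $\tQ$, let $\Phi(\cA)$ be the homotopy fiber of $\Map(\cP,\cA)\to\Map(\cQ,\cA)$ at the structure morphism. The functor $\Phi$ preserves homotopy limits. By Lemma \ref{pi} and the long exact sequence, $\Phi(\cA)$ is homotopy discrete and $\pi_0\Phi(\cA)\to\pi_0\Map(\cP,\cA)$ is injective.

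Fix $f\colon\tQ\to\cO$, and regard each $\cO[B]$ as an operad under $\tQ$ via $(\varepsilon,f)\colon\tQ\to\cO[0]$. Let $B_n=\Bbbk^{n+1}$ be the \v Cech nerve of the algebra morphism $\Bbbk\to0$. As a simplicial vector space $B_\bullet$ is contractible, and so are its positive tensor powers. By \eqref{OB}, $\cO[0]$ is the homotopy limit of the cosimplicial operad $\cO[B_\bullet]$. Hence $\Phi(\cO[0])=\Phi(\cE)\times\Phi(\cO)$ is the homotopy limit of the homotopy discrete spaces $\Phi(\cO[B_\bullet])$, so its set of components injects into $\pi_0\Phi(\cO[B_0])$. We obtain an injection
$$\pi_0\Phi(\cO)\longrightarrow\pi_0\Map(\cP,\cO[\Bbbk]),\qquad y\mapsto\iota\circ(\varepsilon,y).$$
It is constant by Lemma \ref{same}. Therefore $\Phi(\cO)$ is empty or contractible.
\end{proof}

\section{Operads of polynomial growth}\label{polynomial}

In this section operads are symmetric and $\Bbbk$ is again a commutative ring. Right $U_\cE$-modules are functors on finite pointed sets, and $\cE$-modules are contravariant functors. We recall some standard facts about them, see \cite{Pir}. Let $I(r)=\Bbbk^r$ be the reduced free module on the pointed set $\{0,\dots,r\}$. The functor represented by $\{0,\dots,n\}$ is the pointwise tensor power $(\Bbbk\oplus I)^{\otimes n}$. So the $I^{\otimes a}$, $a\geq0$, are projective generators. The \emph{cross effects} of an $\cE$-module $M$ are $\ce_aM=I^{\otimes a}\otimes_\cE M$, and
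\begin{equation}\label{cross}
M(n)\cong\bigoplus_{S\subset\{1,\dots,n\}}\ce_{|S|}M.
\end{equation}
The summand indexed by $S$ comes from $M(|S|)$ by multiplying by the variables outside $S$. We say that $M$ is \emph{polynomial} if $\ce_aM=0$ for large $a$.

\begin{lem}\label{poly}
If $M$ is a polynomial $\cE$-module concentrated in degree $0$ then $K(V)\Lo_\cE M\simeq0$.
\end{lem}

\begin{proof}
Put $J=K(0)$ and $G_j=J^{\otimes j}\otimes K(V)$. Since $J(0)=0$, it has a resolution by sums of modules $I^{\otimes a}$ with $a\geq1$. All modules involved are $\Bbbk$-free, so by tensoring resolutions we get a resolution of $G_j$ by sums of modules $I^{\otimes a}$ with $a\geq j$. Hence $G_j\Lo_\cE M\simeq0$ for large $j$.

Loday functors take values in commutative algebras. The submodules $J(m)\subset(\Bbbk\times\Bbbk)^{\otimes m}$ and $K(V)(m)\subset(V^+\times\Bbbk)^{\otimes m}$ are the ideals generated by the idempotent $1-(1,0)^{\otimes m}$. Thus $J$ is a functor to non-unital algebras acting on $K(V)$, and we have a bar complex of right $U_\cE$-modules
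$$\cdots\to J\otimes J\otimes K(V)\to J\otimes K(V)\to K(V)\to0.$$
It is exact at each $m$, since inserting that idempotent on the left is a contraction. Tensoring with $J^{\otimes j}$, we see that $G_j$ is resolved by $G_{j+1},G_{j+2},\dots$. By descending induction, $G_j\Lo_\cE M\simeq0$ for all $j\geq0$.
\end{proof}

We regard $\mathtt{Com}=\cE^{\nun}$ as a $\cQ$-algebra in symmetric sequences. The complex $\TQ(\mathtt{Com})(n)$ is the multilinear part of $\TQ(N)$, where $N^+=\Bbbk[w_1,\dots,w_n]$.

\begin{prop}\label{suff}
Let $\cP$ be a unitary operad satisfying \textup{(a)}. Suppose that, for each $i$, $H_i\TQ(\mathtt{Com})(n)=0$ for large $n$. Then $\phi$ is a homotopy epimorphism.
\end{prop}

\begin{proof}
The multilinear part of $L(\Bbbk[w_1,\dots,w_n])$ is $I^{\otimes n}$, so $\TQ(\mathtt{Com})(n)\simeq\ce_nC$ by \eqref{TQC}. Hence all $H_iC$ are polynomial, and they vanish for $i<0$. By Lemma \ref{poly} and the hyper-Tor spectral sequence, $K(V)\Lo_\cE C\simeq0$. Now apply Proposition \ref{crit} and Theorem \ref{connthm}.
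\end{proof}

An \emph{FI-module} is a functor from finite sets and injections to $\Bbbk$-modules. Equivalently, it is a module over the free commutative algebra, in symmetric sequences, on one generator of arity $1$. If $\Bbbk$ is Noetherian, any submodule of a finitely generated FI-module is finitely generated \cite[Theorem A]{CEFN}.

\begin{proof}[Proof of Theorem \ref{growth}]
Each $H_q\cP$ is a module over $H_0\cP=\cE$. If $\ce_aH_q\cP\neq0$, then tensoring \eqref{cross} with a suitable residue field shows that $H_q\cP(n)$ needs at least $\binom na$ generators. Hence $H_q\cP$ is polynomial. By \eqref{cross} again, it is a finitely generated FI-module under multiplication by new variables. So are its shifts $n\mapsto H_q\cP(n+r)$, and its submodule $H_q\cQ$.

Let $M$ be a cell $\tQ$-algebra in symmetric sequences with one cell $w$ of arity $1$ and degree $0$, and finitely many other cells, all of positive arity and of degree $\geq2$. Let $Y$ be the free symmetric sequence spanned by these other cells. We have $H_0M=\mathtt{Com}$, and multiplication by $w$ makes each $H_jM$ an FI-module. We claim that it is finitely generated.

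Filter $M$ by the total degree of the letters from $Y$. The differentials of the cells lower this filtration, so only the differential of $\tQ$ remains in the associated graded complex. The group $\Sigma_r$ permutes a basis of $Y^{\otimes r}$ freely, up to sign, because the cells have positive arity. Hence the spectral sequence starts with
$$E^1_{p,q}=\bigoplus_{r\geq0}\bigl(H_q\cQ(-+r)\otimes(Y^{\otimes r})_p\bigr)_{\Sigma_r},$$
where tensor products are those of symmetric sequences. This is a finite sum, and each $(Y^{\otimes r})_p$ has finite total rank. So $E^1_{p,q}$ is a finitely generated FI-module. Multiplication by $w$ is induced by a filtered chain map, namely $\mu(-,w)$ for a cycle $\mu$ representing the product. Therefore the spectral sequence is one of FI-modules, and the claim follows from the Noetherian property.

We now build a cell resolution of $\mathtt{Com}$. Start with the free algebra on $w$. For $j=1,2,\dots$, kill $H_j$ by attaching cells of degree $j+1$ along a finite set of generators of this FI-module. The claim shows that this is always possible. The resulting resolution has finitely many cells in each degree, and they span $\TQ(\mathtt{Com})$. Hence Proposition \ref{suff} applies.
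\end{proof}

\begin{exm}\label{examples}
Let $\Bbbk$ be Noetherian.
\begin{enumerate}
\item The unital $d$-Poisson operad, with bracket of degree $d-1$, has Poincar\'e polynomial $\prod_{j<n}(1+jt^{d-1})$ in arity $n$. Theorem \ref{growth} applies for $d\geq2$. The complexes \eqref{TQC} are graded by the number of brackets, and changing $d$ by an even number only shifts each graded piece. So condition (2) of Theorem \ref{main} holds for all $d\in\mathbb Z$. Therefore $\phi$ is a homotopy epimorphism for all $d\geq1$, and for all $d\in\mathbb Z$ over a field of characteristic zero.
\item Theorem \ref{growth} applies to the unital Batalin--Vilkovisky operad, whose Poincar\'e polynomial is $(1+t)^n\prod_{j<n}(1+jt)$.
\item Proposition \ref{suff} applies to the symmetric unital associative operad. Here the homology of $\TQ(\mathtt{Com})(n)$ is the desuspended multilinear part of $\operatorname{Tor}^{\Bbbk[w_1,\dots,w_n]}(\Bbbk,\Bbbk)$, which is $\Bbbk$ in degree $n-1$.
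\item For the operad of unital magmas, $\phi$ is an epimorphism but not a homotopy epimorphism. Indeed, $\TQ(N)$ is the cone of the product $N\otimes N\to N$, and the classes from $V\otimes\Bbbk$ lie in the kernel of $H_1\TQ(V\times\Bbbk)\to H_1\TQ(V)$.
\end{enumerate}
\end{exm}

\section{Transference}\label{transference}

The normalized chain functor $C_*(-;\mathbb Z)$ takes homotopy push-outs of simplicial operads to homotopy push-outs of DG-operads. Indeed, the free abelian group functor is a left Quillen functor on operads. The Dold--Kan correspondence lifts to a Quillen equivalence between operads of simplicial abelian groups and connective DG-operads. For this, see \cite{Mur14} in the non-symmetric case. In the symmetric case, apply the theorem of White and Yau \cite{WY} on algebras over $\Sigma$-cofibrant colored operads to the colored operad whose algebras are operads. Finally, the inclusion of connective operads into all DG-operads preserves cell attachments. In particular, $C_*(-;\mathbb Z)$ preserves homotopy epimorphisms.

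\begin{proof}[Proof of Theorem \ref{spaces}]
The operad $C_*(\cP;\mathbb Z)$ is connective and unitary. Part (2) and the `only if' part of (1) follow from Theorems \ref{ns} and \ref{main}.

Conversely, let $\cP$ be as in (1) and suppose that $C_*(\cP;\mathbb Z)$ satisfies condition (2) of Theorem \ref{main}. Let $\cX$ be the homotopy push-out $\cP\cup_{\cP^{\nun}}\cP$. By Theorem \ref{main}, $i_1\colon\cP\to\cX$ is a homology isomorphism in each arity. It suffices to show that all $\cX(n)$ are simply connected.

Aritywise $1$-truncation is left adjoint to the inclusion of the homotopy theory of operads of $1$-types. The morphisms $\cP^{\nun}\to\cP$ and $E_3^{\nun}\to E_3$ have the same $1$-truncation, namely $\mathtt{Com}\to\mathtt{uCom}$. The second one is a homotopy epimorphism of one-colored simplicial operads \cite[\S2.3]{HKK}. Hence, for any operad $\cO$ of $1$-types, the homotopy fibers of $\Map(\cP,\cO)\to\Map(\cP^{\nun},\cO)$ are empty or contractible. Thus $i_1^*\colon\Map(\cX,\cO)\to\Map(\cP,\cO)$ is a weak equivalence for all such $\cO$. So $i_1$ induces an equivalence of $1$-truncations, as required.

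The last assertion of (1) now follows from Theorem \ref{growth}.
\end{proof}

\begin{exm}
Theorem \ref{spaces} (1) applies to all finite products $E_{d_1}\times\cdots\times E_{d_r}$ with $d_j\geq3$. Symmetry is essential here. By part (2), $E_d^{\nun}\to E_d$ is not a homotopy epimorphism between the underlying non-symmetric operads for any finite $d\geq1$, since $E_d(2)\simeq S^{d-1}$.
\end{exm}

\end{document}
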